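# Additive noise certifies causality: hidden variables, feedback and penalized regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the fit of an additive noise model is enough to justify its causal interpretation, without assuming that hidden variables or feedback are absent. Fix a structural equation model with arbitrary functions, cycles and hidden variables. For generic error distributions, a regression has independent residuals if and only if the regressors and the residual are functions of disjoint sets of errors. Under positivity it then gives the intervention distribution, and constant residual variance already makes its mean causal. Our main result is a quantitative version. If one scalar parameter in the mechanism of each regressor is random, then with high probability the confounding bias is at most a constant times the square root of the heteroscedasticity. The constant does not depend on the graph, the hidden variables or the mechanism of the response. This yields uniformly valid confidence sets for causal effects, and we prove that the square root cannot be improved. For additive models with bounded in-degree, regression penalized by heteroscedasticity finds the parents of every variable without hidden parents, with polynomial time and sample size and with no faithfulness, nonlinearity or likelihood gap assumption.

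*Key words and phrases:* Additive noise, confounding, Darmois–Skitovich theorem, intervention calculus, smoothed analysis, structural equation model.

## 1. Introduction

Additive noise models are a standard tool for inferring causal structure from observational data. Bühlmann, Peters and Ernest [4] made them usable for many variables: their causal additive model (CAM) is fitted by a search over orders followed by sparse regression. The guarantees in [4] require that all variables are observed and that there is no feedback. These conditions are rarely known to hold, and removing them is proposed as an open direction in [4, Section 7.1].

We consider $p$ observed variables inside a larger system, which may contain cycles, nonadditive mechanisms and any finite number of hidden variables. Suppose that a regression among the observed variables has additive noise, exactly or approximately. We ask how far it can be from the causal effect.

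### 1.1. Problem and main idea

In the worst case it can be arbitrarily far: in a linear Gaussian system every regression has independent residuals. The question is whether such examples are always coincidences, and whether this can be quantified uniformly over hidden structures of which we know nothing. Two further questions from [4] arise even without hidden variables. One is whether second moments identify the graph when the errors are non-Gaussian (Section 4.1.1 there). The other is how to derive a separation between right and wrong models from properties of the structural functions (Remark 3 there).

Our approach rests on the fact that the joint distribution is linear in the distribution of each error. Varying one error distribution along a segment therefore mixes two populations. If these have regression functions $m_0,m_1$ and conditional variances $V_0,V_1$, the mixture has conditional variance

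$$
(1-w(x))V_0(x)+w(x)V_1(x)+w(x)(1-w(x))\{m_1(x)-m_0(x)\}^2, \tag{1}
$$

where $w(x)$ is the posterior weight of the second population. If the error affects the regressors, then $w$ varies with $x$. We show that (1) can then be constant in $x$ along the whole segment only if $m_0=m_1$. Moreover, heteroscedasticity behaves like a polynomial along the segment, so its value at one random point controls its maximum. A regression that fits in the one observed population must therefore be nearly invariant across populations that were never observed. Extrapolation extends this invariance to a randomized experiment.

The results are as follows.

1. For generic errors, we characterize the regressions with independent residuals and show that they are causal. Cycles and hidden variables are allowed. See Section 2.
2. We prove two inequalities with a constant $\Gamma$ that is uniform over the hidden structure:
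$$
\begin{aligned}
(\text{confounding bias})^2&\le \Gamma\cdot\text{heteroscedasticity},\\
|\text{interventional risk}-\text{observational risk}|&\le \Gamma\cdot\text{heteroscedasticity}.
\end{aligned}
$$
See Section 3.
3. The first inequality gives confidence sets, and the second gives a penalized regression for selecting parents. See Section 4.

### 1.2. Related work

Identifiability of additive noise models without hidden variables is established in [8, 20], and bivariate cycles are studied in [16]. The Gaussian score of [4] can prefer a wrong graph under non-Gaussian errors [23], so a second-moment criterion has to take a different form. Later algorithms with guarantees use conditions on the error variances [7] or Gaussian errors [22, 28], and they exclude hidden variables. A recent survey is [17].

In linear non-Gaussian models, the Darmois–Skitovich theorem allows confounding to be detected from residuals [25, 27]. The closest work for nonlinear models is [13] and [24]. Maeda and Shimizu [13] learn additive models with hidden variables, assuming that quantities which share an error are dependent. Schultheiss and Bühlmann [24] assess causal well-specification through testable implications of it. Theorem 1 below proves that residual independence implies causality for generic errors and arbitrary functions. Hidden variables in additive noise models are also treated in [6, 10, 15], and [6] uses conditional variances. We know of no earlier bound on the bias in terms of the lack of fit that is uniform over nonlinear hidden structures.

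Our notion of genericity follows the usual justification of faithfulness [1, 14]; a related argument compares observational and causal partitions in [5]. Choosing one mechanism independently of the others is a probabilistic form of the principle of independent mechanisms [11]. Janzing [9] used it to prove a causal generalization bound in a particular model of random confounding. The link between invariance and causality underlies [19], and [12] tests for confounding through independence of mechanisms; both need several environments. Uniform consistency fails under faithfulness alone [21]. We avoid this obstacle by averaging over a small perturbation, as in smoothed analysis [26]. The uniform component in Section 3.2 is a version of the splitting device of [18].

Proofs not given in the text are in the Appendix. The letter $C$ denotes universal constants, which may change from line to line.

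## 2. Structural equation models with hidden variables

Consider the structural equation model (SEM)

$$
X_i=F_i(X_{\mathrm{pa}(i)},\varepsilon_i)\qquad(i=1,\dots,q), \tag{2}
$$

with measurable functions $F_i$ and independent real errors. Only $X_1,\dots,X_p$ are observed, and we assume that they are square integrable. The graph may have cycles. As for the simple models of [3], we assume that the system has a unique solution $X^x$ after each intervention $\mathrm{do}(X_S=x)$, including the empty one, and that it is measurable in $(x,\varepsilon)$. This is automatic for acyclic graphs. The solution depends only on $x$ and on $\varepsilon_{-S}=(\varepsilon_i)_{i\notin S}$. By uniqueness, it equals $X$ when $x=X_S$.

Let $Y=X_j$ be an observed response and $S\not\ni j$ a set of observed regressors. We write $Y^x=X_j^x$. The positivity condition is:

**(P)** The product of the laws of $X_S$ and $\varepsilon_{-S}$ is absolutely continuous with respect to their joint law.

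It holds whenever $X_S$ has a positive density given $\varepsilon_{-S}$. An example is an acyclic model in which the regressors have additive errors with positive densities.

### 2.1. Regression and heteroscedasticity

For a law $P$ of a pair $(X,Y)$, put $m(x)=\mathbb E[Y\mid X=x]$ and $V(x)=\operatorname{Var}(Y\mid X=x)$. The *residual variance* and the *heteroscedasticity* are

$$
v=\mathbb E\,V(X),\qquad h=\mathbb E\,|V(X)-V(X')|,
$$

where $X'$ is an independent copy of $X$. Additive noise implies $h=0$. For the regression of $X_j$ on $X_S$ we write $v(j|S)$ and $h(j|S)$.

The following lemma is the basis of the paper. Along a segment of nearly homoscedastic laws, either the distribution of the regressors or the regression function is nearly constant.

**Lemma 1.** *Let $P_0,P_1$ be laws of $(X,Y)$ with $Y$ square integrable and $1/2\le dP_1/dP_0\le2$. Put $P_s=(1-s)P_0+sP_1$ and $\bar h=\sup_{0\le s\le1}h(P_s)$. Let $t$ be the total variation distance between the laws of $X$ under $P_0$ and $P_1$. Then, for $0\le s\le1$,*

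$$
t^2\,\mathbb E_0\{m_s(X)-m_0(X)\}^2\le C\bar h,\qquad t^3\,|v_s-v_0|\le C\bar h .
$$

### 2.2. The class of error distributions

Fix the functions in (2) and arbitrary reference laws $\mu_1,\dots,\mu_q$ for the errors. Let $\mathcal G$ be the Banach space of $q$-tuples of continuous real functions on $[-\infty,\infty]$. Under $P_g$, $g\in\mathcal G$, the errors are independent and $\varepsilon_i$ has law proportional to $e^{g_i}d\mu_i$. Square integrability and (P) do not depend on $g$.

A statement holds for *generic* $g$ if it holds on an open dense subset of $\mathcal G$ that has probability one under every Gaussian prior with full support.

### 2.3. Identifiability of causal effects and parents

**Theorem 1.** *For generic $g$, the following hold for every observed response $Y$ and every set $S$ of observed regressors.*

*(a) The residual $Y-m(X_S)$ is independent of $X_S$ if and only if*

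$$
Y=f(X_S)+Z\quad\text{almost surely}
$$

*for some $f$ and $Z$ such that $X_S$ and $Z$ are functions of disjoint sets of errors. In that case, under (P), the law of $Y$ given $X_S=x$ is the law of $Y^x$, for almost every $x$.*

*(b) If $h=0$ and (P) holds, then $\mathbb E\,Y^x=m(x)$ and $\operatorname{Var}(Y^x)=v$ for almost every $x$.*

Part (a) is a nonlinear analogue of the Darmois–Skitovich theorem, with generic errors in place of non-Gaussian ones. It goes beyond generic faithfulness because the regression function, and hence the residual, is refitted for each $g$. The exceptional set depends on the structural functions. The theorem thus says that a misleading fit requires the error distributions to be tuned to these functions.

**Corollary 1.** *Let the graph be acyclic, and let every observed variable satisfy $X_i=f_i(X_{\mathrm{pa}(i)})+\varepsilon_i$ with a positive error density. Suppose that the parents of an observed node $j$ are observed, and that $f_j$ is not almost everywhere equal to a function of fewer arguments. For generic $g$, $\mathrm{pa}(j)$ is the smallest set that minimizes $v(j|S)$ subject to $h(j|S)=0$.*

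*Proof.* The set $\mathrm{pa}(j)$ has $h=0$ and $v=\operatorname{Var}(\varepsilon_j)$. For any $S$ with $h=0$, Theorem 1(b) gives

$$
v(j|S)=\operatorname{Var}(\varepsilon_j)+\operatorname{Var} f_j(X^x_{\mathrm{pa}(j)})\quad\text{for almost every }x.
$$

The parents outside $S$ have a positive density under the intervention. The last term therefore vanishes for almost every $x$ only if $S\supseteq\mathrm{pa}(j)$. ∎

In particular, without hidden variables, conditional variances determine the whole graph for generic errors. The functions may be linear.

## 3. A uniform bound for the confounding bias

Data can show only that $h$ is small. To use this, we need a bound that does not deteriorate with the unknown part of the system.

### 3.1. Mixtures of mechanisms

Suppose that each of $d\ge1$ mechanisms has two versions, and that version 1 of mechanism $i$ operates with probability $\lambda_i$, independently of everything else. Which version operated is not recorded. The law of the regressors and the response is

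$$
P_\lambda=\sum_{z\in\{0,1\}^d}\ \prod_{i=1}^d\lambda_i^{z_i}(1-\lambda_i)^{1-z_i}\,P^z . \tag{3}
$$

Here the $P^z$ are arbitrary laws of $(X,Y)$ with $Y$ square integrable. We write $P^*=P^{(1,\dots,1)}$, with expectation $\mathbb E^*$ and regression function $m^*$. Fix $0<\sigma\le1/4$ and put $\Lambda=[\sigma,2\sigma]^d$. We require that the two versions have different effects on the regressors:

**(S)** For each $i$ and each $\lambda\in\Lambda$, the laws of $X$ obtained by replacing $\lambda_i$ with 0 and with 1 are at total variation distance at least $\tau>0$.

**Theorem 2.** *Assume (S), let $\lambda$ be uniform on $\Lambda$, and let $0<\alpha<1$. Put $\Gamma=C^d\alpha^{-5}\sigma^{-2d-2}\tau^{-3}$. With probability at least $1-\alpha$,*

$$
\big(\mathbb E^*|m^*(X)-m_\lambda(X)|\big)^2\le\Gamma\,h(P_\lambda), \tag{4}
$$

$$
\mathbb E^*\Big|\,\mathbb E^*\big[\{Y-m_\lambda(X)\}^2\mid X\big]-v(P_\lambda)\Big|\le\Gamma\,h(P_\lambda). \tag{5}
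$$

**Remark 1.** In any SEM (2), cyclic or not, let version 1 set regressor $i$ by an independent random draw. Then $P^*$ is a randomized experiment and $m^*(x)=\mathbb E\,Y^x$. The vector $X$ may also contain covariates whose mechanisms are not perturbed. For one treatment, which may be binary, and any number of covariates, the theorem applies with $d=1$.

**Remark 2.** The proofs of Lemma 1 and Theorem 2 hold for a response in a separable Hilbert space, with squares read as squared norms. Take the response $\omega\mapsto e^{\mathrm i\omega Y}$ in $L_2$ of the standard normal law. Its heteroscedasticity also vanishes under additive noise, and (4) then bounds a distance between the entire conditional and interventional distributions.

### 3.2. Additive structural equation models

For additive models it suffices to perturb the error distributions, so the model stays additive. We assume the following for the regressors $i\in S$, where $|S|\le d$.

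**(A1)** The graph is acyclic, and $X_i=f_i(X_{\mathrm{pa}(i)})+\varepsilon_i$ with $|f_i|\le1$. The parents may be hidden.

**(A2)** The law of $\varepsilon_i$ is $(1-\lambda_i)Q_i+\lambda_iU$, where $U$ is uniform on $[-8,8]$ and $Q_i$ is any law with fourth moment at most 1. The $\lambda_i$ are drawn independently and uniformly from $[\sigma,2\sigma]$, once for the whole population, after the rest of the model has been fixed.

The numerical values only fix the units. Apart from acyclicity, nothing is assumed about the equations of the response or of the hidden variables. Let $W=[-7,7)$ be the range of interventions.

**Lemma 2.** *Assume (A1), and let $\varepsilon_i\sim U$ for all $i\in S$. Given $\varepsilon_{-S}$, the density of $X_S$ equals $16^{-|S|}$ on $W^S$. Hence, for almost every $x\in W^S$, the law of $Y$ given $X_S=x$ is that of $Y^x$.*

*Proof.* Go through $S$ in a causal order. Given $\varepsilon_{-S}$ and the earlier regressors, $f_i$ is a constant in $[-1,1]$. So $X_i$ is uniform on an interval of length 16 that contains $W$. ∎

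Write $\|\cdot\|$ for the mean absolute value over $W^S$, and put $m^{\mathrm{do}}(x)=\mathbb E\,Y^x$. The *interventional risk* $R$ of the observational regression function is the mean of $\mathbb E\{Y^x-m(x)\}^2$ over $x\in W^S$.

**Corollary 2.** *Assume (A1) and (A2), and put $\Gamma=C^d\alpha^{-5}\sigma^{-2d-2}$. With probability at least $1-\alpha$,*

$$
\|m-m^{\mathrm{do}}\|^2\le\Gamma h,\qquad |R-v|\le\Gamma h. \tag{6}
$$

*Proof.* The case $S=\emptyset$ is trivial. Otherwise the law of $(X_S,Y)$ has the form (3). The event $X_i\in[-3,3)$ has probability at least $15/16$ if $\varepsilon_i\sim Q_i$, and at most $3/8$ if $\varepsilon_i\sim U$. So (S) holds with $\tau=1/2$. Restrict the outer expectations in (4) and (5) to $W^S$, which has $P^*$-probability $(7/8)^{|S|}$, and apply Lemma 2. ∎

**Remark 3.** Every density that is bounded below on $[-8,8]$ has a uniform component, and its presence alone implies nothing (see Section 4.3). The substantive assumption is that its weight is not tuned to the rest of the system. The distribution of $\lambda$ need not be uniform. If its density is at most $D$ times the uniform density, the failure probability is at most $D\alpha$.

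## 4. Penalized regression and consistency

### 4.1. The estimator and its computation

Fix an integer $k\ge10$. Partition the real line into the $2k^2$ half-open intervals of length $1/k$ that cover $[-k,k)$, and two half-lines. Replace each regressor by the cell that contains it. From $n$ independent observations, let $\hat m$, $\hat v$ and $\hat h$ be the regression function, residual variance and heteroscedasticity of the resulting empirical distribution. We set $\hat m=0$ on empty cells.

Theorem 2 applies to discretized regressors, and $[-3,3)$ and $W$ are unions of cells. Corollary 2 therefore holds for the discretized regression, with $m^{\mathrm{do}}$ replaced by its average $\bar m^{\mathrm{do}}$ over each cell. For this reason we need no smoothness assumption on misspecified regressions.

By (6), $v+\Gamma h$ bounds the interventional risk. We select parents by

$$
\hat S_j\in\operatorname*{argmin}_{S\not\ni j,\ |S|\le d}\ \big\{\hat v(j|S)+\Gamma\,\hat h(j|S)+\eta|S|\big\}. \tag{7}
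$$

Each node is treated separately and there is no search over orders. At most $p^{d+1}$ regressions are fitted, each in time polynomial in $n$ and $d$.

### 4.2. Confidence sets and recovery of parents

Let $\mathcal S$ be a fixed collection of $N$ pairs $(j,S)$ with $|S|\le d$. We assume (A1) and (A2) for all regressors that occur, and also:

**(A3)** Every response satisfies $\mathbb E X_j^4\le10^4$ for all values of $\lambda$ in (A2).

This is automatic for a response that itself satisfies (A1) and (A2). For a sufficiently large universal $C$, put

$$
\Gamma=C^d(N/\alpha)^5\sigma^{-2d-2},\qquad \delta_n=C^d(N/\alpha)\,k^d n^{-1/2}.
$$

We measure the strength of the edges into $j$ by

$$
\beta_j^2=\min_{i\in\mathrm{pa}(j)}\mathbb E\operatorname{Var}\{f_j(T)\mid T_{-i}\},\qquad T\text{ uniform on }W^{\mathrm{pa}(j)},
$$

with $\beta_j=\infty$ if $j$ has no parents. In a CAM, where $f_j=\sum_if_{j,i}$, this is $\min_i\operatorname{Var}f_{j,i}(T_i)$.

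**Theorem 3.** *With probability at least $1-2\alpha$ over $\lambda$ and the sample, the following hold.*

*(a) Simultaneously for all regressions in $\mathcal S$,*

$$
\|\hat m-\bar m^{\mathrm{do}}\|\le\{\Gamma(\hat h+\delta_n)\}^{1/2}+\sigma^{-d}\delta_n. \tag{8}
$$

*(b) Suppose that $\mathcal S$ contains all regressions in (7). Given $\beta,K>0$, take $\eta=(7\sigma/8)^d\beta^2/(2d)$ and suppose that*

$$
\Gamma\{2\delta_n+3(K^2+d)k^{-2}\}<\eta. \tag{9}
$$

*Then $\hat S_j=\mathrm{pa}(j)$ for every observed $j$ that has at most $d$ parents, all observed, with $\beta_j\ge\beta$ and with $f_j$ $K$-Lipschitz in the maximum norm.*

For fixed $d$, condition (9) can be met with $k$ and $n$ polynomial in $p$, $K$, $1/\beta$, $1/\sigma$ and $1/\alpha$. The number of hidden variables does not enter. If every observed node satisfies the conditions in (b), the whole graph among the observed variables is recovered. The separation between right and wrong parent sets comes from the sizes of the functions alone.

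The radius in (8) is computed from the data and a lower bound on $\sigma$. It is valid under confounding and after selection by (7). For the parent sets in (b), and fixed $N$, it tends to zero in probability when $k\to\infty$ and $k^{2d}/n\to0$.

### 4.3. Sharpness

Let $H$ be a hidden fair sign and $G$ an independent standard normal variable. For $0<\gamma\le1/2$, consider

$$
X_1=H+\varepsilon_1,\qquad Y=\gamma H+G, \tag{10}
$$

with $Q_1$ uniform on $[-1,1]$. Here $m^{\mathrm{do}}=0$.

**Theorem 4.** *(a) In model (10), $h\le\gamma^2$ and $\|m-m^{\mathrm{do}}\|\ge\gamma/5$ for every $\lambda\in\Lambda$.*

*(b) Consider a single regression on one variable. Let $\mathcal C_n$ be any confidence set that contains $\bar m^{\mathrm{do}}$ with probability at least $1-\alpha$, over $\lambda$ and the sample, in every model satisfying (A1)–(A3). Then there are an unconfounded model $Y=f(X_1)+G$, with $f$ constant between consecutive integers, and a value of $\lambda$ with the following property. With probability at least $6/7-\alpha$, $\mathcal C_n$ contains a function at distance at least $n^{-1/4}/10$ from $\bar m^{\mathrm{do}}$.*

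Part (a) shows that the power of $h$ in the bias bound is optimal. In the unconfounded models of part (b), the radius in (8) has order $n^{-1/4}$ for fixed $k$ and every $\lambda$, so this rate is optimal there.

Randomness of $\lambda$ is also necessary. For one given $\lambda$, multiply $G$ in (10) by $\{1-\gamma^2\operatorname{Var}_\lambda(H\mid X_1)\}^{1/2}$. At that value of $\lambda$ we have $h=0$, and the bias is unchanged.

## 5. Conclusions and extensions

If the error distributions are not tuned to the rest of the system, the absence of confounding need not be assumed when an additive noise model is fitted. Exact fit implies that the regression is causal, and approximate fit bounds its bias, whatever the hidden variables are. The corresponding bound for the risk gives a method for finding parents that uses only conditional variances.

### 5.1. Extensions

Our results bound the bias of a confounded regression but do not remove it. The confidence sets also stay wide for an unconfounded mechanism that is heteroscedastic. An analogue of Lemma 1 for location-scale models would address the second point.

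We have not optimized the constants, which are large. The union bound in Theorem 3 makes the sample size polynomial in $p$, so the theorem does not cover the regime $p\gg n$, which [4] treats under an assumed likelihood gap. It remains open how far richer random perturbations can reduce this dependence.

## Appendix: Proofs

Fix a reference law of $(X,Y)$ with $Y$ square integrable, and let $\nu$ be its $X$-marginal. Let $P$ be a signed measure bounded by a multiple of this law. Denote by $M_l$ the $\nu$-density of the measure $\int y^lP(dx,dy)$, $l=0,1,2$, and define

$$
\Pi_P(x,x')=(M_0M_2-M_1^2)(x)\,M_0(x')^2-(M_0M_2-M_1^2)(x')\,M_0(x)^2 .
$$

This is a homogeneous polynomial of degree four in $P$, with values in $L_1(\nu\otimes\nu)$. For a probability measure it equals $M_0(x)^2M_0(x')^2\{V(x)-V(x')\}$. If also $1/c\le M_0\le c$, then

$$
c^{-2}h(P)\le\|\Pi_P\|_1\le c^2h(P). \tag{11}
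$$

### A.1. Proof of Lemma 1

We may assume $t>0$. Take $P_0$ as the reference law, and let $r\in[1/2,2]$ be the density of $X$ under $P_1$ with respect to $\nu$. Then $\int r\,d\nu=1$ and $\int|r-1|\,d\nu=2t$.

For fixed $(x,x')$, the expression $\Pi_{aP_0+bP_1}(x,x')$ is a homogeneous quartic in $(a,b)$. It is determined by its values at the five points $(1-l/4,l/4)$. Hence

$$
\sup_{|a|,|b|\le2}|\Pi_{aP_0+bP_1}(x,x')|\le C\sum_{l=0}^4|\Pi_{P_{l/4}}(x,x')| .
$$

Choose $(a,b)=(r(x),-1)$. Then $M_0(x)=0$, $M_1(x)=r(x)\{m_0(x)-m_1(x)\}$ and $M_0(x')=r(x)-r(x')$. Integrating and using (11), we obtain

$$
\iint r(x)^2\{m_1(x)-m_0(x)\}^2\{r(x)-r(x')\}^2\,d\nu(x')\,d\nu(x)\le C\bar h .
$$

The integral of $\{r(x)-r(x')\}^2$ over $x'$ is at least $\operatorname{Var}_\nu(r)\ge4t^2$. Thus $t^2\,\mathbb E_0(m_1-m_0)^2\le C\bar h$. The first claim follows because $m_s-m_0=w_s(m_1-m_0)$, where $w_s=sr/(1-s+sr)\in[0,1]$.

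For the second claim, note that $\mathbb E_0|V_s-v_s|\le2\,\mathbb E_s|V_s-v_s|\le2\bar h$. Formula (1), with $w=w_s$, and the first claim give

$$
\mathbb E_0\big|v_s-v_0-w_s(X)(v_1-v_0)\big|\le C\bar h/t^2. \tag{12}
$$

For independent $X,X'\sim\nu$,

$$
\mathbb E|w_{1/2}(X)-w_{1/2}(X')|\ge\tfrac19\,\mathbb E|r(X)-r(X')|\ge 2t/9 .
$$

Apply (12) with $s=1/2$ at $X$ and at $X'$, and subtract. This gives $|v_1-v_0|\le C\bar h/t^3$. Inserting this in (12) proves the claim for all $s$. ∎

### A.2. Proof of Theorem 1

Call a function on $\mathcal G$ *analytic* if it is continuous, and real analytic on every finite-dimensional affine subspace.

**Lemma 3.** *If $\Phi$ is analytic and not identically zero, then $\Phi(g)\ne0$ for generic $g$.*

*Proof.* The zero set is closed. It has no interior point, as one sees by restricting $\Phi$ to the line from such a point to a point where $\Phi\neq0$.

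A Gaussian element with full support can be represented as an almost surely convergent series $g^0+\sum_l\xi_le_l$, where the $\xi_l$ are independent standard normal variables and the $e_l$ span a dense subspace [2, Chapter 3]. Choose a finite linear combination $e$ of the $e_l$ with $\Phi(g^0+e)\ne0$, and put $T_n=\sum_{l>n}\xi_le_l$. With probability tending to one, $\Phi(g^0+e+T_n)\ne0$. On this event, for large $n$, $\Phi$ is a nonzero analytic function of $(\xi_1,\dots,\xi_n)$ given $T_n$. It then vanishes with conditional probability zero. ∎

There are finitely many regressions, so we fix one and write $X$ for $X_S$.

*Step 1: each kind of fit holds for all $g$ or fails generically.* Take $P_0$, the law for $g=0$, as the reference law. If $h(P_g)\ne0$ for some $g$, choose a continuous linear functional that does not vanish at $\Pi_{P_g}$. Its composition with $g\mapsto\Pi_{P_g}$ is analytic, and Lemma 3 shows that $h\ne0$ generically.

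For independence, put

$$
c_g(\omega,x)=\mathbb E_g[e^{\mathrm i\omega Y}\mid X=x]\,e^{-\mathrm i\omega m_g(x)}.
$$

Independence means that $c_g(\omega,\cdot)$ is almost everywhere constant for each $\omega$. If it fails for some $g$, then

$$
\Phi(g)=\int_{A\times A'}\{c_g(\omega,x)-c_g(\omega,x')\}\,d\nu(x)\,d\nu(x')
$$

is nonzero for some $\omega$ and some sets $A,A'$ on which $\mathbb E_0[|Y|\mid X]$ is bounded. Conditional expectations under $P_g$ are ratios with denominator $\mathbb E_0[\exp\sum_ig_i(\varepsilon_i)\mid X=x]$. Under small complex perturbations of $g$, this denominator stays away from zero uniformly in $x$. The integrand is then holomorphic and uniformly bounded, so the real and imaginary parts of $\Phi$ are analytic. Lemma 3 applies again.

We may therefore assume that the fit in question holds for every $g$.

*Step 2: two observations.* Say that $i$ *affects* a function $Z$ of the errors if the law of $Z$ differs between some $g$ and $g'$ that agree outside coordinate $i$. By Lemma 3, the pairs $(g,g_i')$ for which it differs then contain an open dense set. If $i$ does not affect $Z$, then for bounded $a$ and positive continuous $\rho_l$ on $[-\infty,\infty]$,

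$$
\mathbb E_0\Big[a(Z)\prod_l\rho_l(\varepsilon_l)\Big]=\mathbb E_0\Big[\mathbb E_0\{a(Z)\mid\varepsilon_{-i}\}\prod_l\rho_l(\varepsilon_l)\Big].
$$

Such products determine finite signed measures, so $a(Z)=\mathbb E_0\{a(Z)\mid\varepsilon_{-i}\}$. Integrating out these errors one at a time shows that $Z$ is almost surely a function of the errors that affect it.

Secondly, if $g$ and $g'$ agree outside one coordinate, the segment between $P_g$ and $P_{g'}$ lies in our class of distributions.

*Step 3: independent residuals.* Parametrize such a segment by $s\in[0,1]$. The conditional characteristic function $\chi_s(\omega,x)$ and the mean $m_s(x)$ are ratios of affine functions of $s$. Independence gives, for almost all $(x,x')$,

$$
\chi_s(\omega,x)=\chi_s(\omega,x')\exp\big[\mathrm i\omega\{m_s(x)-m_s(x')\}\big].
$$

This holds first for rational $s,\omega$ and then, by continuity, for all of them. For small $\omega\ne0$ it shows that the exponential is a rational function of $s$. The exponential of a nonconstant rational function has an essential singularity on the Riemann sphere. Hence $m_s(x)-m_s(x')$ does not depend on $s$.

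Changing one coordinate at a time, we find a single function $f$ that agrees with every $m_g$ up to a constant. Thus $Z=Y-f(X)$ is independent of $X$ under every $P_g$. For bounded $a,b$, the identity

$$
\mathbb E_s[a(X)b(Z)]=\mathbb E_s[a(X)]\,\mathbb E_s[b(Z)]
$$

expresses an affine function of $s$ as a product of two affine functions, so one factor is constant. No segment can therefore change both the law of $X$ and the law of $Z$. Two open dense sets intersect, so by Step 2 no index affects both $X$ and $Z$. This gives the representation in (a). The converse is immediate.

Let $I$ be the set of errors of which $X$ is a function in this representation. Then $\mathbb E[\psi(Y)\mid\varepsilon_I]$ is a function of $X$ for every bounded $\psi$.

*Step 4: constant variance.* Suppose that $h(P_g)=0$ for all $g$, and let $I$ be the set of indices that affect $X$. Take $i\in I$ and $g_i'$ close to $g_i$. For a dense set of such pairs we have $t>0$ in Lemma 1, so $m_g=m_{g'}$ and $v_g=v_{g'}$. By continuity and connectedness, $m_g$ and $v_g$ do not depend on $g_I$ at all. Hence, for any $g$ and all positive continuous $\rho_i$,

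$$
\mathbb E_g\Big[\{Y-m_g(X)\}\prod_{i\in I}\rho_i(\varepsilon_i)\Big]=0 .
$$

The same holds with $\{Y-m_g(X)\}^2-v_g$ in place of $Y-m_g(X)$. Since $X$ is a function of $\varepsilon_I$, it follows that $\mathbb E[\psi(Y)\mid\varepsilon_I]$ is a function of $X$ for $\psi(y)=y$ and $\psi(y)=y^2$.

*Step 5: interventions.* In both cases, $X$ is a function of $\varepsilon_I$ and $\mathbb E[\psi(Y)\mid\varepsilon_I]=u(X)$, where necessarily $u(x)=\mathbb E[\psi(Y)\mid X=x]$. Put

$$
\Psi(x,e)=\mathbb E[\psi(Y^x)\mid\varepsilon_{I\setminus S}=e].
$$

We have $Y=Y^X$, the variable $Y^x$ depends only on $\varepsilon_{-S}$, and the errors are independent. Therefore $\Psi(X,\varepsilon_{I\setminus S})=u(X)$ almost surely. By (P), $\Psi(x,e)=u(x)$ almost everywhere under the product of the marginal laws. Integrating over $e$ gives $\mathbb E\,\psi(Y^x)=u(x)$.

For (a), apply this to a countable family of bounded functions that determines distributions. For (b), apply it first to $y^2$, which gives integrability, and then to $y$. ∎

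### A.3. Proof of Theorem 2

For $\lambda,\lambda'\in\Lambda$ we have $P_\lambda\le2^dP_{\lambda'}$. Take one of these laws as the reference law, write $\Pi_\lambda=\Pi_{P_\lambda}$, and put $\bar h=\sup_\Lambda h(P_\lambda)$.

*Step 1: one random point controls the maximum.* Remez's inequality says that a real polynomial $\pi$ of degree at most four satisfies $\sup_I|\pi|\le(4|I|/|E|)^4\sup_E|\pi|$, for every interval $I$ and every $E\subseteq I$ of positive measure. So for $s$ uniform on $I$ and $\pi\ne0$,

$$
\mathbb P\big(|\pi(s)|\le u\sup\nolimits_I|\pi|\big)\le4u^{1/4},\qquad\text{whence}\qquad \mathbb E|\pi(s)|^{-1/5}\le17\,(\sup\nolimits_I|\pi|)^{-1/5}.
$$

For a polynomial with values in a Banach space, apply a norming functional at any $s^\circ\in I$. This gives $\mathbb E\|\pi(s)\|^{-1/5}\le17\|\pi(s^\circ)\|^{-1/5}$.

The map $\lambda\mapsto\Pi_\lambda$ has degree at most four in each coordinate. Let $\lambda^\circ$ maximize its norm on $\Lambda$. If $\bar h>0$, integrating over one coordinate at a time gives

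$$
\mathbb E\|\Pi_\lambda\|_1^{-1/5}\le17^d\,\|\Pi_{\lambda^\circ}\|_1^{-1/5}.
$$

By Markov's inequality and (11), with probability at least $1-\alpha$,

$$
\bar h\le C^d\alpha^{-5}h(P_\lambda). \tag{13}
$$

If $\bar h=0$, (13) is trivial.

*Step 2: approximate invariance.* Consider a segment in $\Lambda$ on which one coordinate runs from $\sigma$ to $2\sigma$. Its endpoints satisfy the assumptions of Lemma 1, and $t\ge\sigma\tau$ by (S). Any two points $\lambda,\lambda'\in\Lambda$ are joined by $d$ steps, each within such a segment. The triangle inequality and the comparability of the laws give

$$
\mathbb E_{\lambda'}(m_{\lambda'}-m_\lambda)^2\le\frac{C^d\bar h}{(\sigma\tau)^2},\qquad |v_{\lambda'}-v_\lambda|\le\frac{C^d\bar h}{(\sigma\tau)^3}. \tag{14}
$$

*Step 3: extrapolation.* An affine function satisfies

$$
a(1)=\frac{1-\sigma}{\sigma}\,a(2\sigma)-\frac{1-2\sigma}{\sigma}\,a(\sigma).
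$$

Applying this in each coordinate gives $P^*=\sum_{\lambda'}c_{\lambda'}P_{\lambda'}$, where the sum runs over the corners of $\Lambda$ and $\sum|c_{\lambda'}|\le(2/\sigma)^d$. Let $\psi(X,Y)$ be integrable. Multiply it by the sign of $\mathbb E^*[\psi\mid X]$ and integrate against both sides. We obtain

$$
\mathbb E^*\big|\mathbb E^*[\psi\mid X]\big|\le(2/\sigma)^d\max_{\lambda'}\mathbb E_{\lambda'}\big|\mathbb E_{\lambda'}[\psi\mid X]\big| .
$$

For $\psi=Y-m_\lambda(X)$, the conditional expectation on the right is $m_{\lambda'}-m_\lambda$. By (14), the left side of (4) is at most $C^d\sigma^{-2d-2}\tau^{-2}\bar h$.

For $\psi=\{Y-m_\lambda(X)\}^2-v_\lambda$, it is

$$
(V_{\lambda'}-v_{\lambda'})+(v_{\lambda'}-v_\lambda)+(m_{\lambda'}-m_\lambda)^2 .
$$

The first term has mean absolute value at most $\bar h$. By (14), the left side of (5) is at most $C^d\sigma^{-d-3}\tau^{-3}\bar h$. Since $d+3\le2d+2$ and $\tau\le 1$, (13) completes the proof. ∎

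### A.4. Proof of Theorem 3

In this section $m$, $v$, $h$ and $R$ refer to the discretized regressions.

**Lemma 4.** *If $X$ takes at most $J$ values and $\mathbb EY^4\le10^4$, then*

$$
\mathbb E\Big[|\hat v-v|+|\hat h-h|+\sum_cp_c|\hat m_c-m_c|\Big]\le C(J/n)^{1/2},
$$

*where $p_c=\mathbb P(X=c)$.*

*Proof.* Put $a_c=p_cV_c$, let $\hat a_c$ be its empirical version, and let $\tilde a_c$ be the sample mean of $1\{X=c\}(Y-m_c)^2$. Bounding variances and using the Cauchy–Schwarz inequality shows that $\sum_c|\tilde a_c-a_c|$ and $\sum_c|\hat p_c-p_c|$ have expectation at most $C(J/n)^{1/2}$.

Next, $\tilde a_c-\hat a_c=\hat p_c(\hat m_c-m_c)^2\ge0$. Its expectation is at most $V_c\min(p_c,1/n)\le V_c(p_c/n)^{1/2}$. The sum of these bounds is at most $C(J/n)^{1/2}$, because $\sum_cp_cV_c^2\le\mathbb EY^4$. Since $v=\sum_ca_c$ and $h=\sum_{c,c'}|a_cp_{c'}-a_{c'}p_c|$,

$$
|\hat v-v|+|\hat h-h|\le3\sum_c|\hat a_c-a_c|+2v\sum_c|\hat p_c-p_c| .
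$$

Finally, the count $n_c$ of cell $c$ satisfies $\mathbb E[n_c^{-1};n_c\ge1]\le2/(np_c)$ and $\mathbb P(n_c=0)\le1/(np_c)$. So $\mathbb E(\hat m_c-m_c)^2\le2\,\mathbb E[Y^2\mid X=c]/(np_c)$, and the Cauchy–Schwarz inequality bounds the last term. ∎

For each regression in $\mathcal S$, apply Corollary 2 with $\alpha/N$ in place of $\alpha$, conditionally on the weights outside $S$. Apply also Lemma 4, with $J\le(3k^2)^d$, and Markov's inequality. With probability at least $1-2\alpha$, all regressions in $\mathcal S$ satisfy (6) and

$$
|\hat v-v|+|\hat h-h|+\sum_cp_c|\hat m_c-m_c|\le(7/8)^d\delta_n. \tag{15}
$$

We work on this event.

(a) With probability at least $\sigma^d$, all errors in $S$ come from their uniform components. By Lemma 2, the law of $X_S$ is therefore at least $(7\sigma/8)^d$ times the uniform law on $W^S$. Thus (15) gives $\|\hat m-m\|\le\sigma^{-d}\delta_n$, and (8) follows from (6).

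(b) Put $s_j^2=\operatorname{Var}(\varepsilon_j)$. For every $S$, the second bound in (6) gives

$$
v(j|S)+\Gamma h(j|S)\ \ge\ R\ \ge\ s_j^2+\operatorname*{mean}_{x\in W^S}\operatorname{Var}f_j(X^x_{\mathrm{pa}(j)}). \tag{16}
$$

Suppose that $D=\mathrm{pa}(j)\setminus S$ is nonempty. By Lemma 2 in the intervened model, the law of $X_D^x$ is at least $(7\sigma/8)^d$ times the uniform law on $W^D$. Since $\operatorname{Var}f=\min_c\mathbb E(f-c)^2$, the last term in (16) is at least

$$
(7\sigma/8)^d\,\mathbb E\operatorname{Var}\{f_j(T)\mid T_{-D}\}\ge(7\sigma/8)^d\beta^2=2d\eta .
$$

Any other $S\ne\mathrm{pa}(j)$ is a proper superset of $\mathrm{pa}(j)$. In both cases, the population version of the criterion in (7) is at least $s_j^2+\eta|\mathrm{pa}(j)|+\eta$.

For $S=\mathrm{pa}(j)$, the conditional variance in a cell is $s_j^2$ plus the variance of $f_j$ in that cell. The latter is at most $K^2/k^2$ in bounded cells and at most 1 in the others. The unbounded cells have total probability at most $d(k-1)^{-4}\le d/k^2$. Hence $v\le s_j^2+(K^2+d)/k^2$ and $h\le2(K^2+d)/k^2$. The population criterion is thus at most

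$$
s_j^2+\eta|\mathrm{pa}(j)|+3\Gamma(K^2+d)/k^2 .
$$

By (15), each empirical criterion is within $\Gamma\delta_n$ of its population version. Condition (9) therefore makes $\mathrm{pa}(j)$ the unique minimizer. ∎

### A.5. Proof of Theorem 4

(a) The function $u_\lambda(x)=\mathbb E_\lambda[H\mid X_1=x]$, set to zero outside $[-9,9]$, is constant between consecutive integers. Almost everywhere on $(-2,2)$,

$$
|u_\lambda|=\frac{(1-\lambda)/2}{(1-\lambda)/2+\lambda/8}\ge\frac45 .
$$

Since $m=\gamma u_\lambda$, we have $\|m\|\ge(4/14)(4/5)\gamma\ge\gamma/5$. Since $V=1+\gamma^2(1-u_\lambda^2)$, we have $h\le\gamma^2$.

(b) Take $\gamma=n^{-1/4}/2$ in (10). There is a value $\lambda^\circ$ at which $\mathcal C_n$ contains the zero function with probability at least $1-\alpha$. Replace the equation for $Y$ by $Y=\gamma u_{\lambda^\circ}(X_1)+G$. The new model is unconfounded, and its causal regression function has norm at least $\gamma/5$.

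At $\lambda^\circ$, the two models have the same law of $X_1$. Given $X_1=x$, let $B,B'$ be independent copies of $\gamma\{H-u_{\lambda^\circ}(x)\}$. The $\chi^2$-divergence of the old conditional law of $Y$ from the new one is

$$
\mathbb Ee^{BB'}-1\le\mathbb E(BB')^2\le\gamma^4,
$$

because $B$ is centered and $|BB'|\le1$. The total variation distance between the laws of the two samples is therefore at most $\frac12(e^{1/16}-1)^{1/2}<1/7$. Under the new model, $\mathcal C_n$ thus contains zero with probability at least $6/7-\alpha$. ∎
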